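# Presaturation implies projective antichain catching: a proof without forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox and Eskew used generic ultrapowers to prove that every normal presaturated ideal has projective antichain catching. We give a short proof of the full theorem using only Skolem hulls and diagonal intersections. The new ingredient is an interpolation lemma: if a good model catches the antichains of a smaller model, then some model between them catches its own antichains. We also reprove their modular counterexample to a question of Foreman, with one hypothesis removed.

## 1. The theorem

Let $X$ be an infinite set of size $\lambda$, and let $I$ be a proper ideal on a set $Z\subseteq\mathcal P(X)$. Sets in $I$ are *null*, and other subsets of $Z$ are *positive*. "Almost all $z$" means all $z\in Z$ outside a null set. We always assume that $I$ is

- *fine*: each $x\in X$ belongs to almost all $z$; and
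- *normal*: if for each $x\in X$ a statement $\Phi(x,z)$ holds for almost all $z$, then almost all $z$ satisfy $\Phi(x,z)$ for every $x\in z$.

Such an ideal is countably complete. Indeed, given null sets $E_n$, choose distinct $x_n\in X$ and apply normality with $\Phi(x_n,z)$ the statement "$x_{n+1}\in z$ and $z\notin E_n$". Since almost all $z$ contain $x_0$, almost all $z$ avoid every $E_n$.

In Sections 1–3, **antichain** means *maximal* antichain: a family of positive sets with pairwise null intersections, such that every positive set meets some member in a positive set. The ideal is *saturated* if every antichain has size at most $\lambda$. It is *presaturated* if, for every positive $T$ and every family $\mathcal F$ of at most $\lambda$ antichains, there is a positive $S\subseteq T$ such that
$$|\{p\in A: p\cap S\notin I\}|\le\lambda\qquad\text{for all }A\in\mathcal F .$$

A set $N$ **catches** an antichain $A$ if $N\cap X\in p$ for some $p\in A\cap N$. It is **self-generic** if it catches every antichain $A\in N$.

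**Theorem 1** (Cox–Eskew [CE, Theorem 1.2]). *Let $I$ be normal, fine and presaturated. Let $\theta$ be a cardinal with $\mathcal P(Z)\in H_\theta$, let $\mathfrak A$ be a structure on $H_\theta$ in a countable language, and let $T$ be positive. Then there is a self-generic $M\prec\mathfrak A$ with $M\cap X\in T$.*

The conclusion, for all $\mathfrak A$ and $T$, is the definition of *projective antichain catching*.

### Previous results

Antichain catching originates with Foreman, Magidor and Shelah [FMS]. Foreman [F1, Lemma 3.46] used it to characterize saturation when $|Z|=|X|$. Cox and Zeman [CZ] introduced the projective version and used it to give the first counterexamples to Question 13 of [F1]. For ideals on $\omega_1$, projective catching is equivalent to precipitousness (Schindler; Ketchersid–Larson–Zapletal; see [CZ]). On $\omega_2$ it is much stronger, since it yields an inner model with a Woodin cardinal [CZ].

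The only proof of Theorem 1 that I know is the one in [CE]; later work such as [S] quotes the result. That proof has four steps:

1. Pass to a generic ultrapower $j:V\to W$.
2. Show, by disjointing antichains, that $W$ is closed under $\lambda$-sequences of the generic extension.
3. Show that $j[H_\theta]$ is self-generic in the extension, and shrink it there to a self-generic set small enough to lie in $W$.
4. Reflect back to $V$ by absoluteness and elementarity.

### What is new

The proof in Section 2 uses none of these steps. It takes place entirely in $V$ and quotes no result about ideals.

The obstacle to a direct proof is an apparent circularity. Presaturation lets us catch $\lambda$ antichains fixed in advance, at the price of shrinking $T$. But the model that catches them contains new antichains, and shrinking $T$ infinitely often might leave nothing. The new Lemma 3 shows that one round is enough.

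Sections 3 and 4 give the application to Foreman's question and are not needed for Theorem 1. Section 4 proves [CE, Theorem 1.3] without its hypothesis $|\mathcal P\mathcal P(\kappa^{+n})|<\kappa^{+\omega}$.

## 2. Proof of Theorem 1

Expand $\mathfrak A$ to include $\in$, a well-ordering of $H_\theta$, and constants for $X,Z,I$. It then has definable Skolem functions, and we write $\operatorname{Hull}$ for closure under them. A *model* is an elementary substructure of $\mathfrak A$. Models are closed under intersections and under unions of chains.

As in [FM], a model $N$ is **good** if $N\cap X\notin E$ for every null $E\in N$.

The first lemma is the usual normality computation, familiar from the saturated case. It contains our only use of presaturation.

**Lemma 2.** *For every family $\mathcal F$ of at most $\lambda$ antichains, there is a good model $N$ with $N\cap X\in T$ that catches every $A\in\mathcal F\cap N$.*

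*Proof.* Take $S\subseteq T$ as in the definition of presaturation. Choose a model $L\supseteq X$ of size $\lambda$ containing every $p\in\bigcup\mathcal F$ for which $p\cap S$ is positive. Fix a bijection $e:X\to L$ and put $N_z=e[z]$. Fineness, normality (applied once for each coordinate) and countable completeness give:

- **(F)** Each countable subset of $L$ is included in $N_z$ for almost all $z$.
- **(N)** If for each $s\in L^{<\omega}$ a statement $\Phi(s,z)$ holds for almost all $z$, then almost all $z$ satisfy $\Phi(s,z)$ for every $s\in N_z^{<\omega}$.

Hence almost all $z$ have the following four properties.

1. *$N_z$ is a model.* By (F), we may apply (N) to "$\operatorname{Hull}(s)\subseteq N_z$".
2. *$N_z\cap X=z$.* For each $x\in X$, almost all $z$ satisfy $x\in z\cap N_z$. Apply normality for one inclusion and (N) for the other.
3. *$z\notin E$ for every null $E\in N_z$.* This is an instance of (N).
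4. *If $z\in S$ and $A\in\mathcal F\cap N_z$, then $z\in p$ for some $p\in A\cap N_z$.* By (N), it suffices to show for each fixed $A\in\mathcal F$ that the set $E$ of $z\in S$ with no such $p$ is null. Otherwise $E\cap p$ is positive for some $p\in A$. Then $p\in L$, so by (F) some $z\in E\cap p$ has $p\in N_z$. This contradicts $z\in E$.

Choose $z\in S$ with these properties and let $N=N_z$. ∎

**Lemma 3 (Interpolation).** *Let $K\subseteq N$ be models. Suppose $N$ is good and catches every antichain in $K$. Then there is a self-generic model $M$ with $K\subseteq M\subseteq N$, provided $K\cap X=N\cap X$.*

*Proof.* Let $z=K\cap X=N\cap X$. By Zorn's lemma, choose a model $M$ between $K$ and $N$ that is maximal with the property

$$N\text{ catches every antichain in }M.\tag{$*$}$$

Note that $M\cap X=z$. Let $A\in M$ be an antichain, and use $(*)$ to find $p\in A\cap N$ with $z\in p$. We must show that $p\in M$. By maximality, it suffices to verify $(*)$ for $M'=\operatorname{Hull}(M\cup\{p\})\subseteq N$.

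Let $B\in M'$ be an antichain. Write $B=h(p)$, where $h$ is a function definable in $\mathfrak A$ from parameters in $M$. Replacing unsuitable values by $\{Z\}$, we may assume that every value of $h$ is an antichain. Put
$$C=\{a\cap b:\ a\in A,\ b\in h(a)\}\setminus I .$$
Distinct members of $C$ have null intersection. If $R$ is positive, then $R\cap a$ is positive for some $a\in A$, and then $R\cap a\cap b$ is positive for some $b\in h(a)$. So $C$ is an antichain. It belongs to $M$, being definable from parameters in $M$.

By $(*)$, $N$ catches $C$. By elementarity there are therefore $a,b\in N$ with
$$a\in A,\qquad b\in h(a),\qquad z\in a\cap b .$$
Now $z\in a\cap p\in N$, so $a\cap p$ is positive because $N$ is good. Hence $a=p$. Thus $b\in B\cap N$ and $z\in b$, so $N$ catches $B$. ∎

*Proof of Theorem 1.* Take a model $K_0\supseteq X$ of size $\lambda$. Apply Lemma 2 to the family of all antichains in $K_0$, obtaining $N$. Lemma 3, applied to $K=K_0\cap N$, gives a self-generic model $M$ with $M\cap X=N\cap X\in T$. ∎

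Adjoining a member of an antichain to a Skolem hull goes back to [FMS]. The point of Lemma 3 is that this operation preserves $(*)$, so the outer model $N$ never has to change.

## 3. Foreman's question

Question 13 of [F1] concerns an ideal $I$ with $X=\kappa^{+n}$ that is the projection of an ideal $J$ on a subset of $\mathcal P(\kappa^{+(n+1)})$. It asks whether $I$ must be saturated if the canonical map between the quotient algebras is a regular embedding. The following deduction from projective catching is due to Cox and Zeman [CZ].

**Corollary 4.** *Let $I$ be normal, fine and presaturated, and let $Y\supseteq X$. For $T\subseteq Z$ put $T^*=\{y\subseteq Y:y\cap X\in T\}$. There is a normal fine ideal $J$ on $Z^*$ such that $I=\{T:T^*\in J\}$ and $[T]_I\mapsto[T^*]_J$ is a regular embedding.*

*Proof.* Take $\mathfrak A$ as in Section 2 with $Y\in H_\theta$, and let $\Sigma$ be the set of self-generic models. For $E\subseteq Z^*$, put $E\in J$ if $\{M\in\Sigma:M\cap Y\in E\}$ is nonstationary in $\mathcal P(H_\theta)$. This ideal inherits normality and fineness from the nonstationary ideal.

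If $T$ is positive, then $T^*\notin J$ by Theorem 1. If $T$ is null, then every $M\in\Sigma$ containing $T$ catches the antichain $\{Z\setminus T\}$, so $T^*\in J$.

Finally, let $A$ be an antichain for $I$ and let $E\notin J$. Stationarily many $M\in\Sigma$ satisfy $A\in M$ and $M\cap Y\in E$, and each of them catches $A$. By pressing down, stationarily many do so with the same $p\in A$. Thus $E\cap p^*\notin J$, so the image of $A$ is maximal. ∎

Every presaturated, nonsaturated normal fine ideal with $X=\kappa^{+n}$ is therefore a counterexample to Foreman's question.

## 4. Producing counterexamples

Fix a regular $\mu$ with $\mu^{<\mu}=\mu$, and let $\kappa=\mu^+$. For an ordinal $\alpha$, let $\mathbb C_\alpha$ consist of all sets of fewer than $\mu$ pairwise disjoint intervals $[\beta,\gamma]$ with $\beta\le\gamma<\alpha$, ordered by reverse inclusion. Let $\mathbb P=\mathbb C_\kappa$. This is a form of Baumgartner's club forcing; see [AS, BT].

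**Theorem 5.** *The poset $\mathbb P$ preserves cardinals. Let $\lambda\ge\kappa$, and let $I$ be a normal, fine, $\kappa$-complete, presaturated ideal on $Z=[\lambda]^{<\kappa}$ whose quotient forces $\operatorname{cf}(\kappa)=\mu$. In any extension by $\mathbb P$, the ideal $\bar I$ generated by $I$ has a positive set $S$ such that $\bar I{\restriction}S$ is normal, fine and presaturated, but not saturated.*

For $\lambda=\kappa^{+n}$, this and Corollary 4 give [CE, Theorem 1.3] with no bound on $2^{|Z|}$. We follow the strategy of [BT, CE], and compute directly the case of Foreman's Duality Theorem [F2] that it needs.

For regular uncountable $\delta$, a poset is *$\delta$-presaturated* if, given fewer than $\delta$ maximal antichains, densely many conditions are compatible with fewer than $\delta$ members of each. The "only if" direction of the next lemma is [CE, Lemma 2.12]. The "if" direction answers [CE, Question 8.6]. Both follow from the routine translation of presaturation into covering.

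**Lemma 6.** *An iteration $\mathbb A*\dot{\mathbb B}$ is $\delta$-presaturated if and only if $\mathbb A$ is $\delta$-presaturated and forces that $\dot{\mathbb B}$ is $\delta$-presaturated.*

*Proof.* Say that an extension $V\subseteq V'$ *has covering* if every set of ordinals of order type less than $\delta$ in $V'$ is included in such a set in $V$. Covering preserves the regularity of $\delta$.

A poset is $\delta$-presaturated exactly when all its generic extensions have covering. For one direction, take a name for a sequence of ordinals of some fixed length less than $\delta$, and apply presaturation to maximal antichains deciding its terms. Densely many conditions then allow fewer than $\delta$ possible values in total. For the other direction, index the members of the given maximal antichains by ordinals. Densely many conditions force the indices chosen by the generic filter into a specific ground-model set of size less than $\delta$. Such a condition is compatible only with members indexed in that set.

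Finally, for $V\subseteq V_1\subseteq V_2$, the extension $V\subseteq V_2$ clearly has covering if and only if both steps do. ∎

If a condition $r$ contains the interval $[\alpha,\alpha]$, write $r{\restriction}\alpha$ for the set of its intervals below $\alpha$. No interval of $r$ crosses $\alpha$, so

$$\text{any }a\in\mathbb C_\alpha\text{ compatible with }r{\restriction}\alpha\text{ is compatible with }r.\tag{$\dagger$}$$

**Lemma 7.** *Let $W\subseteq V'$ be transitive models of ZFC. Suppose $W$ satisfies $\mu^{<\mu}=\mu$ and $\delta=\mu^+$, and that $\mu,\delta$ are regular in $V'$. Then, in $V'$, the poset $\mathbb C_\delta^W$ is $\delta$-presaturated and is not $\delta$-cc below any condition.*

*Proof.* Work in $V'$. For $\alpha<\delta$ we have $|\mathbb C^W_\alpha|\le\mu$. Also $\mathbb C^W_\alpha=\bigcup_{\beta<\alpha}\mathbb C^W_\beta$ whenever $\operatorname{cf}(\alpha)\ge\mu$.

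Fix a condition $q$ and fewer than $\delta$ maximal antichains $A_i$. Closing off in $\mu$ steps gives $\alpha<\delta$ such that $q\in\mathbb C^W_\alpha$ and, for each $i$, every member of $\mathbb C^W_\alpha$ is compatible with a member of $A_i\cap\mathbb C^W_\alpha$. By $(\dagger)$, each $A_i\cap\mathbb C^W_\alpha$ is predense below $q\cup\{[\alpha,\alpha]\}$. This proves presaturation.

The conditions $q\cup\{[\alpha,\beta]\}$, for $\alpha\le\beta<\delta$, are pairwise incompatible. ∎

*Proof of Theorem 5.* The poset $\mathbb P$ is ${<}\mu$-closed and has size $\kappa$. It is $\kappa$-presaturated by Lemma 7 with $W=V'=V$. So it preserves cardinals.

**The ultrapower.** Let $\delta=\lambda^+$. Let $U$ be generic for the poset $I^+$ of positive sets, ordered by inclusion modulo $I$. We use two standard facts [F1, §2]: the generic ultrapower $j:V\to W$ by a normal fine presaturated ideal is well-founded, and the identity function represents $j[\lambda]$.

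By $\kappa$-completeness, $j$ is the identity on $H_\kappa$, so $j(\kappa)=(\mu^+)^W$. Since $j[\lambda]\in j(Z)$, we have $|\lambda|^W=\mu$. Since $j[\lambda]\in W$, the model $W$ contains every ground-model subset of $\lambda$. Hence $\delta\le j(\kappa)$. Presaturation keeps $\delta$ regular in $V[U]$, so $j(\kappa)=\delta$.

The function $z\mapsto\alpha_z:=z\cap\kappa$ represents $\kappa$, so almost all $z$ lie in $Z_0=\{z:\alpha_z\in\kappa\}$. For $\beta<\kappa$ we have $\mathbb C_\beta^W=j(\mathbb C_\beta)=\mathbb C_\beta$. Since $\operatorname{cf}(\kappa)=\mu$ in $V[U]$, it follows that $\mathbb C^W_\kappa=\mathbb P$ and that $\mu$ is regular in $V[U]$.

Let $\mathbb T$ be the iteration of $I^+$ followed by $j(\mathbb P)=\mathbb C^W_\delta$ below the condition $\{[\kappa,\kappa]\}$. By Lemmas 6 and 7, $\mathbb T$ is $\delta$-presaturated and is not $\delta$-cc below any condition.

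By Łoś's theorem, a dense subset of $\mathbb T$ is represented by the functions $f$, defined on positive subsets of $Z_0$, with $[\alpha_z,\alpha_z]\in f(z)\in\mathbb P$. Here $f\le g$ means that almost all $z\in\operatorname{dom}f$ satisfy $z\in\operatorname{dom}g$ and $f(z)\supseteq g(z)$.

The part of $[f]_U$ below $\kappa$ lies in $\mathbb P$, and $j$ fixes each member of $\mathbb P$. So $f$ can be restricted to a positive set on which $f(z){\restriction}\alpha_z$ has a constant value $p_f$. Let $D$ be the dense set of functions for which this value is constant.

**The new ideal.** For $G\subseteq\mathbb P$ generic and $f\in D$, put
$$S=\{z\in Z_0:\{[\alpha_z,\alpha_z]\}\in G\},\qquad S_f=\{z\in\operatorname{dom}f:f(z)\in G\}\subseteq S .$$
Let $J=\bar I{\restriction}S=\{E\subseteq Z:E\cap S\in\bar I\}$. It is fine because it extends $I$. We show that $J$ is proper and normal, and that $f\mapsto(p_f,\dot S_f)$ is a dense embedding of $D$ into $\mathbb P*\dot J^+$.

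*Positivity.* Given $q\le p_f$ and $E\in I$, choose $z\in\operatorname{dom}f\setminus E$ with $q\in\mathbb C_{\alpha_z}$. By $(\dagger)$, $q\cup f(z)$ is a condition, and it forces $z\in\dot S_f\setminus E$. So $p_f$ forces $\dot S_f\notin\bar I$. Taking $f(z)=\{[\alpha_z,\alpha_z]\}$ on $Z_0$ shows that $S\notin\bar I$.

*Order and incompatibility.* The map clearly preserves order. If $f,g$ are incompatible, then the set of $z$ where $f(z),g(z)$ are defined and compatible is null, since otherwise their pointwise union would be a common extension. This set includes $S_f\cap S_g$, so the images are incompatible.

*Density.* Suppose $p$ forces that $\dot E\subseteq\dot S$ and $\dot E\notin\bar I$. The set of $z$ for which some extension of $p$ forces $z\in\dot E$ is positive. For each such $z$, choose such an extension $f(z)$ containing $[\alpha_z,\alpha_z]$. Restrict $f$ so that $f\in D$ and $p\in\mathbb C_{\alpha_z}$ throughout its domain. Then $p_f\le p$, and $\dot S_f\subseteq\dot E$ is forced.

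*Normality.* Recall that normality is equivalent to every choice function on a positive set being constant on a positive subset. In the density argument, suppose $p$ also forces that $\dot r$ is a choice function on $\dot E$. Choose $f(z)$ to decide $\dot r(z)$ as well, and use normality of $I$ to restrict $f$ so that the decided value is constant. Then $p_f$ forces that $\dot r$ is constant on the positive set $\dot S_f$.

**Conclusion.** The posets $\mathbb P*\dot J^+$ and $\mathbb T$ are forcing equivalent. By Lemma 6, $J$ is forced to be presaturated. If some $p$ forced $J$ to be saturated, then $\mathbb P*\dot J^+$ would be $\delta$-cc below $p$, since $|\mathbb P|<\delta$. But $\mathbb T$ is not $\delta$-cc below any condition. ∎
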